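# An optimal-order entanglement limit on the linear response of interacting fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheraghi, Moghaddam and Ojanen proposed that the response of fermions to a potential applied on a finite region scales like the entanglement entropy of that region, and tested this numerically for free fermions. We prove a quantitative entanglement limit for arbitrary interactions. Suppose that particles cross the boundary through $n$ single-particle hopping channels of strength at most $J$, and write the frequency-integrated absorption as $nJw$. Then the entanglement entropy is at least $\frac38 nw^2\ln(e/w)$. Free fermions come within a factor $16/3$ of this bound for every $n$ and $w$, so its form, including the logarithm, is optimal. The bound follows from a general inequality: the free-fermion entropy formula, evaluated on the cross correlations of any fermionic state, overestimates its entanglement by at most the same factor. No gap, translation invariance or Gaussianity is needed, and the result extends to all temperatures. We also show that the proposed equality of scalings fails in metals, where the response at fixed nonzero frequency has no logarithmic enhancement.

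## I. Introduction

Entanglement scaling is one of the main ways of classifying many-body states [1], whereas most experiments on quantum matter measure response functions. A rigorous relation between the two would let a measurement certify entanglement. It would also show how strongly a weakly entangled state can respond.

For free fermions such relations are available. The entanglement entropy is an explicit function of the correlation matrix [2], and it is at least $4\ln2$ times the variance of the subsystem charge [3,4]. Cheraghi, Moghaddam and Ojanen [5] proposed that the subsystem charge noise and absorption rate follow the size scaling of the entropy at every frequency. Their evidence consists of a heuristic argument and free-fermion numerics, and they expected the relation to survive interactions.

Much less is known for interacting fermions. Dynamical susceptibilities can witness multipartite entanglement [6], but this does not quantify the entropy across a given cut. For bosonic modes, second moments give sharp entanglement bounds [7]. The closest fermionic result is due to Adesso [8], who proved the sharp bound in terms of the pairing amplitude for two modes on each side. Such few-mode bounds cannot simply be added along a boundary, because the fermionic entanglement of formation is not strongly superadditive [9]. Bounds valid for many modes follow from perfectly correlated Majorana pairs [9] or from the Clifford logarithmic Sobolev inequality [10], but they become trivial when the correlations are weak.

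In this work we obtain a bound that has the optimal order for any number of modes and any strength of correlations. Combined with the $f$-sum rule, it determines the least entanglement compatible with a given absorption, up to a universal constant.

Section II states the entropy inequality and derives the limit on the response. Section III applies it to the three scaling regimes considered in Ref. [5] and shows where equality of scalings fails. Section IV gives a summary, and Appendix A proves the entropy inequality.

## II. Entanglement bounds on linear response: general considerations

### A. Entanglement entropy and static correlations across the cut

Consider finitely many fermionic modes, divided into a region $A$ and its complement $B$. All density matrices commute with the fermion parity, and pure states have definite parity. Logarithms are natural, and $\hbar=1$.

For a pure state, let $\mathcal S_{vN}=-\mathrm{Tr}\,\rho_A\ln\rho_A$. For a mixed state, the entanglement of formation $E_F$ is the least average of $\mathcal S_{vN}$ over decompositions into pure states. We use its regularization,

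$$
\mathcal E(\rho)=\lim_{M\to\infty}\frac{E_F(\rho^{\otimes M})}{M}.
$$

This satisfies $\mathcal E\le E_F$, and it equals $\mathcal S_{vN}$ for pure states.

Let $s_k$ be the singular values of the matrix $\langle c_i^\dagger c_j\rangle$ with $i\in A$ and $j\in B$. For a Slater determinant [2],

$$
\mathcal S_{vN}=\sum_k g(s_k),\qquad g(s)=h\!\left(\tfrac12-\tfrac12\sqrt{1-4s^2}\right), \tag{1}
$$

where $h$ is the binary entropy. We compare $g$ with

$$
\varphi(s)=s^2\ln(e/s),
$$

which is increasing and convex on $[0,\frac12]$. Writing $s^2=\nu(1-\nu)$ and using $\ln x\le x-1$, we find

$$
\frac{g(s)}{s^2}=\ln\frac1{s^2}+\frac{\nu}{1-\nu}\ln\frac1\nu+\frac{1-\nu}{\nu}\ln\frac1{1-\nu}\le\ln\frac1{s^2}+2 .
$$

Hence $g\le2\varphi$.

**Theorem 1.** *Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be orthonormal modes in $A$ and $B$, respectively. In every state, $|\langle a_k^\dagger b_k\rangle|\le\frac12$ and*

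$$
\mathcal E\ \ge\ \frac38\sum_{k=1}^n\varphi\big(|\langle a_k^\dagger b_k\rangle|\big). \tag{2}
$$

*In particular, taking the singular vectors of the correlation matrix as the modes,*

$$
\mathcal E\ \ge\ \frac3{16}\sum_k g(s_k). \tag{3}
$$

The proof is given in Appendix A. Equation (3) says that no state, however strongly correlated, has less than $3/16$ of the entanglement of a Slater determinant with the same $s_k$. Replacing $b_k$ by $b_k^\dagger$ gives the same bound for pairing amplitudes.

### B. Time-dependent fluctuations and the absorption sum rule

We consider Hamiltonians of the form

$$
H=H_0+V,\qquad [H_0,N_A]=0,\qquad V=-\sum_{i\in A,\,j\in B}\big(J_{ij}c_i^\dagger c_j+\mathrm{h.c.}\big), \tag{4}
$$

where $N_A$ is the particle number in $A$ and the total particle number is conserved. The term $H_0$ is otherwise arbitrary. It may contain disorder, as well as Hubbard, Coulomb or spin-exchange interactions of any range, also across the cut. The only assumption is that charge crosses the cut by single-particle hopping.

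A singular value decomposition of $J_{ij}$ gives

$$
V=-\sum_{k=1}^nJ_k\big(a_k^\dagger b_k+\mathrm{h.c.}\big),\qquad 0<J_k\le J .
$$

For bounded finite-range hopping and a cube of side $L$ in $D$ dimensions, $n=O(L^{D-1})$ and $J=O(1)$.

Let the system be in a ground state or a Gibbs state. The charge noise and the dissipative response are

$$
S_{N_A}(\omega)=\int dt\,e^{i\omega t}\langle\delta N_A(t)\,\delta N_A(0)\rangle,\qquad
\chi''(\omega)=\frac{S_{N_A}(\omega)-S_{N_A}(-\omega)}2 .
$$

A weak drive $-f_0\cos(\omega t)N_A$ delivers the mean power $\frac12f_0^2\,\omega\chi''(\omega)\ge0$. We measure the total absorption by

$$
W=\int_0^\infty\frac{d\omega}{\pi}\,\omega\chi''(\omega).
$$

The Lehmann representation gives the $f$-sum rule [11], $W=\frac12\langle[N_A,[H,N_A]]\rangle$. Each term of $V$ changes $N_A$ by one, so the double commutator equals $-V$. Therefore

$$
W=\sum_{k=1}^nJ_k\,\mathrm{Re}\langle a_k^\dagger b_k\rangle\ \le\ \frac{nJ}{2}. \tag{5}
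$$

### C. Entanglement-limited physical responses

**Theorem 2.** *For every Hamiltonian (4), at any temperature, the absorption per channel $w=W/(nJ)$ satisfies*

$$
\mathcal E\ \ge\ \frac38\,n\,w^2\ln\frac ew . \tag{6}
$$

*Consequently, whenever $\mathcal E\le n$,*

$$
W\ \le\ \frac{4J}{\sqrt3}\sqrt{\frac{n\,\mathcal E}{\ln(en/\mathcal E)}} . \tag{7}
$$

*Conversely, for every $n$ and every $0<w\le\frac12$, some free-fermion ground state has absorption $nJw$ and entropy at most $2nw^2\ln(e/w)$.*

*Proof.* By Eq. (5), $w$ is at most the mean of the numbers $|\langle a_k^\dagger b_k\rangle|$. Since $\varphi$ is increasing and convex, Eq. (2) implies Eq. (6).

Set $\varepsilon=\mathcal E/n$. Equation (6) gives $w^2\le\frac83\varepsilon\le e\varepsilon$, and so $\ln(e/w)\ge\frac12\ln(e/\varepsilon)$. Inserting this into Eq. (6) gives Eq. (7).

For the converse, take $n$ independent dimers,

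$$
H=\sum_{k=1}^n\Big[\delta\,(a_k^\dagger a_k-b_k^\dagger b_k)-J\,(a_k^\dagger b_k+\mathrm{h.c.})\Big]. \tag{8}
$$

The ground state has one particle in each bonding orbital. It has $w=J/(2\sqrt{\delta^2+J^2})$, which takes every value in $(0,\frac12]$ as $\delta$ varies. Its entropy is $ng(w)\le2n\varphi(w)$. ∎

Since $\omega\chi''$ is nonnegative, the limit on $W$ also limits the response in every frequency window:

$$
\int_{\omega_1}^{\infty}\frac{d\omega}\pi\,\chi''(\omega)\le\frac W{\omega_1}\qquad(\omega_1>0). \tag{9}
$$

Conversely, absorption measured in any window is a lower bound on $W$. It therefore certifies entanglement through Eq. (6).

For a nondegenerate ground state with gap $\Delta$, the charge variance and the static susceptibility obey

$$
\delta^2N_A\le\frac W\Delta,\qquad \chi(0)\le\frac{2W}{\Delta^2}. \tag{10}
$$

The dimers (8) respond at the single frequency $\Delta$, so they saturate both inequalities.

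The limit also applies beyond linear response. In any state, the current through the boundary satisfies

$$
\Big|\frac{d\langle N_A\rangle}{dt}\Big|\le2\sum_kJ_k\,|\langle a_k^\dagger b_k\rangle| .
$$

Equations (6) and (7) thus hold at every instant, for a potential $-f(t)N_A$ of any strength, with $W$ replaced by $\frac12|d\langle N_A\rangle/dt|$.

## III. Consequences for the scaling laws

### A. Area-law regime

Suppose that $w\ge w_0>0$ as the region grows. For nearest-neighbor hopping, this holds whenever the mean hopping energy per cut bond stays bounded away from zero. The function $w\ln(e/w)$ is increasing, so in the ground state Eq. (6) gives

$$
W\le\frac{8J}{3w_0\ln(e/w_0)}\,\mathcal S_{vN}. \tag{11}
$$

The absorption then grows no faster than the entropy, for any interactions. In a gapped system, Eq. (10) extends this to the variance and the static susceptibility. If the entropy also obeys an area-law upper bound, then $W$ and $\mathcal S_{vN}$ have the same order. This proves the proposal of Ref. [5] for the total absorption in such systems.

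The logarithm in Eq. (6) matters for weak links and at high temperature. Take the dimers (8) with $\delta=0$, at inverse temperature $\beta$ and zero chemical potential. Then $w=\frac12\tanh(\beta J/2)$, and the mutual information is

$$
I(A{:}B)=2n\big[\ln2-h(\tfrac12+w)\big]=4nw^2+O(nw^4).
$$

Equation (6) shows that $\mathcal E/I(A{:}B)\to\infty$ as $\beta\to0$, uniformly in $n$. Theorem 2 therefore cannot be obtained from an entanglement measure that is bounded by the mutual information, such as the squashed entanglement or the relative entropy of entanglement.

### B. Critical gapless (metallic) phase

The entropy of a free Fermi sea grows at least as $L^{D-1}\ln L$ [12]. Reference [5] proposed the same growth for the noise integrated over a fixed window $[\omega_0-\Delta\omega,\omega_0+\Delta\omega]$. However, for $\omega_0>\Delta\omega$, Eqs. (5) and (9) give in the ground state

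$$
\int_{\omega_0-\Delta\omega}^{\omega_0+\Delta\omega}\frac{d\omega}{2\pi}\,S_{N_A}(\omega)\le\frac{nJ}{2(\omega_0-\Delta\omega)}=O(L^{D-1}). \tag{12}
$$

The logarithmic enhancement is thus absent from every fixed window that excludes zero frequency. The data collapse reported in Ref. [5] for such windows cannot persist to large sizes. The logarithm in the static variance comes entirely from frequencies that tend to zero as $L$ grows.

At finite temperature, $S_{N_A}(\omega)=2\chi''(\omega)/(1-e^{-\beta\omega})$. The bound (12) then changes only by a factor independent of $L$, so these windows contain no thermal volume term either.

### C. Volume-law regime in lower-dimensional subsystems

Let $A$ be a line of $l$ sites in a two-dimensional lattice, so that $n$ is proportional to $l$. If $w$ stays bounded away from zero, Eq. (6) gives $\mathcal S_{vN}\ge cl$ for some $c>0$. The dimension of the Hilbert space of $A$ gives $\mathcal S_{vN}=O(l)$, and Eq. (5) gives $W=O(l)$.

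The total absorption and the entropy therefore both follow the volume law. This holds for gapped and gapless parent states, with arbitrary interactions of the form (4).

### D. Role of single-particle hopping

The assumption on $V$ cannot be dropped. For spinful fermions on $M$ sites, with $M$ even, define the pseudospins [13]

$$
\eta_i^+=c_{i\uparrow}^\dagger c_{i\downarrow}^\dagger,\qquad \eta_i^z=\tfrac12(n_i-1).
$$

Take $H=-K\sum_{\langle ij\rangle}\boldsymbol\eta_i\cdot\boldsymbol\eta_j$ with $K>0$. The state $(\sum_i\eta_i^+)^{M/2}|0\rangle$ minimizes every bond term. Its Schmidt rank is at most $|A|+1$, so $\mathcal S_{vN}\le\ln(|A|+1)$, as for a ferromagnet [13].

In this model pairs cross the cut. The sum rule gives

$$
W=2K\sum_{\text{cut bonds}}\langle\eta_i^+\eta_j^-\rangle,\qquad \langle\eta_i^+\eta_j^-\rangle=\frac{M}{4(M-1)}>\frac14 .
$$

For $D\ge2$, the absorption is of order $L^{D-1}$ while the entropy is $O(\ln L)$. Particle conservation alone therefore does not make the response entanglement limited. What matters is that the operators carrying charge across the cut anticommute.

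## IV. Summary and outlook

For interacting fermions coupled across a cut by hopping, the least entanglement compatible with absorption $nJw$ lies between $\frac38nw^2\ln(e/w)$ and $2nw^2\ln(e/w)$. This replaces the scaling proposal of Ref. [5] by a theorem that holds for every region and temperature. Metals show that the response can be asymptotically smaller than the entropy, and pair hopping shows that the hypothesis on the coupling is needed.

We have not determined the best constant. The factor $3/16$ in Eq. (3) cannot be raised above $1$. The two-mode result of Ref. [8] suggests that $1$ may be correct, but we have not proved this for many modes.

## Appendix A: Derivation of the entropy inequality

We first prove a statement about a single density matrix.

**Proposition.** *Let $\rho$ be a parity-even density matrix of the modes $a_k$, and set $m_k=\mathrm{Tr}(\sqrt\rho\,a_k\sqrt\rho\,a_k^\dagger)$. Then $0\le m_k\le\frac12$, and the von Neumann entropy of $\rho$ satisfies*

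$$
\mathcal S(\rho)\ge\frac38\sum_k\varphi(m_k). \tag{A1}
$$

The quantity $m_k$ also appears in logarithmic Sobolev inequalities for fermions [10] and bosons [14]. Following the entropy along a beam splitter is the method behind quantum entropy power inequalities [15]. Lemma 1 below is a fermionic strengthening of the monotonicity of modular operators [16]. It extends the monogamy of two-point correlations [17] from linear to arbitrary odd operators. Lemma 2 is related to Lieb's triple-matrix inequality [18]. We prove all the steps directly.

### 1. Monogamy of odd operators

Let $\Psi$ be a purification of a parity-even state. Let $X$ be a set of canonical modes with reduced density matrix $\rho_X=\sum_ip_i|i\rangle\langle i|$, where the eigenvectors have definite parity.

The operators $E_{ij}=|i\rangle\langle j|$ with $i$ and $j$ of opposite parity span the odd operators on $X$. For $p_j>0$, the corresponding vectors $e_{ij}=p_j^{-1/2}E_{ij}\Psi$ are orthonormal. Define

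$$
G_X=\sum_{ij}\frac{p_j}{p_i+p_j}\,|e_{ij}\rangle\langle e_{ij}|,\qquad 0\le G_X\le1 .
$$

For an odd operator $Y=\sum Y_{ij}E_{ij}$ we have

$$
Y\Psi=\sum_{ij} Y_{ij}\sqrt{p_j}\,e_{ij},\qquad \langle\Psi,\{Y,Y^\dagger\}\Psi\rangle=\sum_{ij}|Y_{ij}|^2(p_i+p_j).
$$

The first identity gives, for any function $F$,

$$
\langle Y\Psi,F(G_X)\,Y\Psi\rangle=\sum_{ij:\,p_j>0}|Y_{ij}|^2\,p_j\,F\!\Big(\frac{p_j}{p_i+p_j}\Big). \tag{A2}
$$

Maximizing separately over each $Y_{ij}$ gives, for any vector $v$,

$$
\langle v,G_Xv\rangle=\max_{Y\text{ odd on }X}\Big[2\,\mathrm{Re}\langle v,Y\Psi\rangle-\langle\Psi,\{Y,Y^\dagger\}\Psi\rangle\Big]. \tag{A3}
$$

In particular, $G_X$ depends only on $\Psi$ and the algebra generated by $X$.

**Lemma 1.** *For disjoint sets of canonical modes, $G_X+G_{X'}\le G_{X\cup X'}$.*

*Proof.* Let $Y$ and $Y'$ be maximizers in Eq. (A3) for $X$ and $X'$. Odd operators on disjoint sets anticommute, so

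$$
\{Y+Y',(Y+Y')^\dagger\}=\{Y,Y^\dagger\}+\{Y',Y'^\dagger\}.
$$

Using $Y+Y'$ as a trial operator for $X\cup X'$ proves the claim. ∎

### 2. Entropy along a beam splitter

Both sides of Eq. (A1) are continuous in $\rho$, so we may assume $\rho>0$. Add auxiliary modes $d_k$ in their vacuum, and let $\Psi$ purify the resulting state. Thus $d_k\Psi=0$. For $0<\eta<1$, define the output modes

$$
X:\ \sqrt\eta\,a_k+\sqrt{1-\eta}\,d_k,\qquad X':\ \sqrt{1-\eta}\,a_k-\sqrt\eta\,d_k .
$$

A normal-ordered monomial of degree $q$ in the modes $X$ has $\eta^{q/2}$ times the expectation value of the corresponding monomial in the $a_k$. Call the state of $X$, viewed on the original Fock space, $\rho_\eta$. The state of $X'$ is then $\rho_{1-\eta}$. Moreover, $\rho_1=\rho$, the state $\rho_0$ is the vacuum, and $(\rho_y)_\eta=\rho_{y\eta}$.

Consider the generator

$$
\mathcal L\rho=\sum_k\Big(a_k\rho a_k^\dagger-\tfrac12\{a_k^\dagger a_k,\rho\}\Big).
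$$

It preserves evenness, and its adjoint multiplies every even normal-ordered monomial of degree $q$ by $-q/2$. Hence $\rho_\eta=e^{-\mathcal L\ln\eta}\rho$. The Dyson expansion in the jump terms gives $\rho_\eta\ge\eta^{N/2}\rho\,\eta^{N/2}>0$, where $N=\sum_k a_k^\dagger a_k$.

Write $\sigma(\eta)=\mathcal S(\rho_\eta)$. In the eigenbasis of $\rho_\eta$,

$$
\eta\,\sigma'(\eta)=\mathrm{Tr}\big[(\mathcal L\rho_\eta)\ln\rho_\eta\big]=\sum_k\sum_{ij}|(a_k)_{ij}|^2\,p_j\ln\frac{p_i}{p_j}.
$$

Set $v_k=a_k\Psi$. The $k$th annihilation operators of $X$ and $X'$ map $\Psi$ to $\sqrt\eta\,v_k$ and $\sqrt{1-\eta}\,v_k$, respectively. By Eq. (A2),

$$
\sigma'(\eta)=\sum_k\big\langle v_k,[\ln(1-G_X)-\ln G_X]\,v_k\big\rangle . \tag{A4}
$$

The same formula with $X'$ gives $\sigma'(1-\eta)$. All terms are finite, because $v_k$ has components only on eigenvalues of $G_X$ and $G_{X'}$ strictly between $0$ and $1$.

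For positive semidefinite $x$ and $y$, define

$$
\Lambda_k(x,y)=\int_0^\infty\big\langle v_k,[(u+x)^{-1}-(u+y)^{-1}]\,v_k\big\rangle\,du .
$$

This equals $\langle v_k,(\ln y-\ln x)v_k\rangle$ when both logarithms are finite on $v_k$. It is increasing in $y$ in the operator order. Adding the two versions of Eq. (A4) and regrouping the four logarithms gives

$$
\sigma'(\eta)+\sigma'(1-\eta)=\sum_k\big[\Lambda_k(G_{X'},1-G_X)+\Lambda_k(G_X,1-G_{X'})\big].
$$

Let $R=1-G_{X\cup X'}\ge0$. This operator does not depend on $\eta$, because $X\cup X'$ generates the algebra of all the $a_k$ and $d_k$. Lemma 1 gives $1-G_X\ge G_{X'}+R$ and $1-G_{X'}\ge G_X+R$. Therefore

$$
\sigma'(\eta)+\sigma'(1-\eta)\ge\sum_k\big[\Lambda_k(G_{X'},G_{X'}+R)+\Lambda_k(G_X,G_X+R)\big]. \tag{A5}
$$

### 3. A resolvent inequality

Fix $k$, drop the index, and write $\langle O\rangle_v=\langle v,Ov\rangle$. The vector $v$ need not be normalized.

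**Lemma 2.** *For $x,R\ge0$ with $\langle R\rangle_v>0$,*

$$
\Lambda(x,x+R)\ge\frac34\int_0^1\frac{\langle\sqrt R\rangle_v^2}{\langle x\rangle_v+\tau\langle R\rangle_v}\,d\tau .
$$

*Proof.* Put $y=x+\tau R$. Differentiating the resolvent with respect to $\tau$ gives

$$
\Lambda(x,x+R)=\int_0^1T(\tau)\,d\tau,\qquad T(\tau)=\int_0^\infty\big\|\sqrt R\,(u+y)^{-1}v\big\|^2du .
$$

For $\tau>0$, consider the path $z(u)=u(u+y)^{-1}v$. It ends at $z(\infty)=v$. It starts at the projection of $v$ on $\ker y$, which lies in $\ker R$. Hence

$$
\langle\sqrt R\rangle_v=\int_0^\infty\frac{d}{du}\langle z,\sqrt R\,z\rangle\,du
=2\,\mathrm{Re}\int_0^\infty\big\langle u\,z'(u),\,\sqrt R\,(u+y)^{-1}v\big\rangle\,du .
$$

Here $z'(u)=y(u+y)^{-2}v$. For every $\lambda\ge0$ we have $\int_0^\infty u^2\lambda^2(u+\lambda)^{-4}du=\lambda/3$, so

$$
\int_0^\infty\|u\,z'(u)\|^2du=\tfrac13\langle y\rangle_v .
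$$

The Cauchy–Schwarz inequality now gives $\langle\sqrt R\rangle_v^2\le\frac43\langle y\rangle_v\,T(\tau)$. Integrating the resulting bound on $T$ over $\tau$ proves the lemma. ∎

### 4. Averaging over the transmissivity

Let $\xi(\eta)=\langle G_X\rangle_v$. By Eq. (A2),

$$
\xi(\eta)=\frac{\zeta(\rho_\eta)}{\eta},\qquad \zeta(\rho)=\sum_{ij}|a_{ij}|^2\frac{p_j^2}{p_i+p_j},
$$

where the sum is taken in the eigenbasis of the argument of $\zeta$. Likewise, $\langle G_{X'}\rangle_v=\xi(1-\eta)$. We also have $\langle G_{X\cup X'}\rangle_v=\zeta(\rho)=\xi(1)$, because $a$ leaves the auxiliary vacuum unchanged.

**Lemma 3.** *For every $c>0$,*

$$
\int_0^1\frac{d\eta}{\xi(\eta)+c}\ge\int_0^1\frac{d\eta}{\eta\,\xi(1)+c}.
$$

*Proof.* Let $0<\eta<y\le1$. Apply Lemma 1 to the input state $\rho_y$ with transmissivity $\eta/y$. The outputs are $\rho_\eta$ and $\rho_{y-\eta}$, and we obtain

$$
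\xi(\eta)+\xi(y-\eta)\le\xi(y).
$$

In particular, $\xi$ is nondecreasing. Integrating over $\eta$ shows that $\Xi(y)=\int_0^y\xi$ satisfies $2\Xi(y)\le y\,\xi(y)$. Thus $\Xi(y)/y^2$ is nondecreasing, and $\Xi(y)\le\frac12y^2\xi(1)$. Equivalently,

$$
\int_0^y\big[\eta\,\xi(1)-\xi(\eta)\big]\,d\eta\ge0\qquad\text{for all }y\le1. \tag{A6}
$$

By convexity of the reciprocal,

$$
\frac1{\xi(\eta)+c}\ge\frac1{\eta\,\xi(1)+c}+\frac{\eta\,\xi(1)-\xi(\eta)}{[\eta\,\xi(1)+c]^2}.
$$

The weight $[\eta\,\xi(1)+c]^{-2}$ is positive and decreasing. Integration by parts and Eq. (A6) then show that the last term has a nonnegative integral. ∎

### 5. Proof of the Proposition

Return to the eigenbasis of $\rho$. For each mode $k$, the numbers $|(a_k)_{ij}|^2(p_i+p_j)$ sum to $\langle\{a_k,a_k^\dagger\}\rangle=1$. Let $\mathbb E_k$ denote the average over this probability distribution, and put $\nu=p_j/(p_i+p_j)$. Then

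$$
m_k=\mathbb E_k\big[\sqrt{\nu(1-\nu)}\big]\le\tfrac12 .
$$

Equation (A2), applied to $X\cup X'$, gives

$$
\langle\sqrt R\rangle_{v_k}=\mathbb E_k[\nu\sqrt{1-\nu}],\qquad
\langle R\rangle_{v_k}=\mathbb E_k[\nu(1-\nu)],\qquad
\xi_k(1)=\mathbb E_k[\nu^2].
$$

Integrate Eq. (A5) over $\eta$. Since $\sigma$ is continuous and $\sigma(0)=0$, the left side gives $2\mathcal S(\rho)$. Apply Lemma 2 to both terms on the right, whose resulting integrals are equal, and then apply Lemma 3. This yields

$$
\mathcal S(\rho)\ge\frac34\sum_k\int_0^1\!\!\int_0^1\frac{\big(\mathbb E_k[\nu\sqrt{1-\nu}]\big)^2}{\eta\,\mathbb E_k[\nu^2]+\tau\,\mathbb E_k[\nu(1-\nu)]}\,d\eta\,d\tau . \tag{A7}
$$

The operators $a_k^\dagger$ also form a set of canonical annihilation operators. Repeating the argument with them gives Eq. (A7) with $\nu$ replaced by $1-\nu$.

Average the two inequalities, using $\alpha^2/P+\alpha'^2/P'\ge(\alpha+\alpha')^2/(P+P')$. In the numerator,

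$$
\nu\sqrt{1-\nu}+(1-\nu)\sqrt\nu=\sqrt{\nu(1-\nu)}\,\big(\sqrt\nu+\sqrt{1-\nu}\big)\ge\sqrt{\nu(1-\nu)} .
$$

The denominators add up to $\eta(1-r_k)+\tau r_k$, where $r_k=2\,\mathbb E_k[\nu(1-\nu)]$. Thus

$$
\begin{aligned}
\mathcal S(\rho)&\ge\frac38\sum_km_k^2\int_0^1\!\!\int_0^1\frac{d\eta\,d\tau}{\eta(1-r_k)+\tau r_k}\\
&=\frac38\sum_km_k^2\left[\frac{-\ln r_k}{1-r_k}+\frac{-\ln(1-r_k)}{r_k}\right].
\end{aligned}
$$

The bracket is at least $\ln(1/r_k)+1$. Finally, $r_k\le m_k$ because $\sqrt{\nu(1-\nu)}\le\frac12$. This proves Eq. (A1). ∎

### 6. Proof of Theorem 1

First let the state be pure. It has definite parity, so it has a Schmidt decomposition $\sum_i\sqrt{p_i}\,|i\rangle_A|i\rangle_B$ into vectors of definite parity. In a Jordan–Wigner ordering with $A$ first, the string operator contributes only a sign to each matrix element. The Cauchy–Schwarz inequality gives

$$
|\langle a_k^\dagger b_k\rangle|\le\sum_{ij}\sqrt{p_ip_j}\,|(a_k^\dagger)_{ij}|\,|(b_k)_{ij}|
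\le\sqrt{m_k^Am_k^B}\le\frac{m_k^A+m_k^B}2\le\frac12 .
$$

Here $m_k^A$ and $m_k^B$ are the quantities of the Proposition for $(\rho_A,a_k)$ and $(\rho_B,b_k)$.

Complete both families of modes to bases, apply the Proposition on each side, and drop the nonnegative terms from the added modes. Since $\mathcal S(\rho_A)=\mathcal S(\rho_B)$, convexity and monotonicity of $\varphi$ give

$$
\mathcal S_{vN}\ge\frac38\sum_k\frac{\varphi(m_k^A)+\varphi(m_k^B)}2\ge\frac38\sum_k\varphi\big(|\langle a_k^\dagger b_k\rangle|\big).
$$

The right side is convex in the state. Averaging over any pure-state decomposition therefore gives the same lower bound on $E_F(\rho)$.

The state $\rho^{\otimes M}$ contains $M$ copies of each pair $(a_k,b_k)$, with unchanged amplitudes. Its lower bound is thus $M$ times larger. Dividing by $M$ proves Eq. (2), and $g\le2\varphi$ gives Eq. (3). ∎
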